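\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}

\def\ox{\otimes}
\def\M{\mathbb M}
\def\op{\mathsf{op}}
\def\tw{\mathsf{tw}}
\def\ev{\mathsf{ev}}
\def\coev{\mathsf{coev}}
\def\Mod{\mathsf M_{(A)}}
\def\Com{\mathsf M^{(A)}}
\def\Bim{{}_R\mathsf M_R}
\def\YD{\mathsf{YD}(A)}
\def\pR{{\sqcap}^R}
\def\pL{{\sqcap}^L}
\def\bR{\overline{\sqcap}^R}
\def\bL{\overline{\sqcap}^L}
\def\wl{\triangleright}
\def\wr{\triangleleft}
\def\bl{\blacktriangleright}
\def\br{\blacktriangleleft}

\begin{document}

\title[Yetter-Drinfeld modules via the Yang-Baxter equation]
{Yetter-Drinfeld modules over weak multiplier bialgebras via the
Yang-Baxter equation}
\author{Claude}
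\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of B\"ohm's theorems on Yetter-Drinfeld modules over a
regular weak multiplier bialgebra with right full comultiplication. Weak
centrality among the modules and weak centrality among the comodules are
shown to be two readings of one Yang-Baxter equation. A Yetter-Drinfeld
module is shown to have a dual as soon as its underlying module and comodule
have duals, with no assumption of an antipode. Over a regular weak multiplier
Hopf algebra this yields the duals of finite dimensional Yetter-Drinfeld
modules, without any computation involving the dual coaction.
\end{abstract}
\maketitle

\section*{Introduction}

A {\em Yetter-Drinfeld module} over a bialgebra can be viewed in two ways. It
is a module whose coaction moves it past all other modules, and it is a
comodule whose action moves it past all other comodules. Thus it is an object
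in the {\em weak center} of either category, see \cite{Majid}. The same holds
over a weak bialgebra, with tensor products taken over the base algebra
\cite{Scha,Nenciu,CWY}. If there is a bijective antipode, then the finite
dimensional Yetter-Drinfeld modules have duals \cite{CWY}.

{\em Weak multiplier Hopf algebras} \cite{VDW} and {\em weak multiplier
bialgebras} \cite{BGL} need not have a unit, and their comultiplication takes
values in a multiplier algebra. Let $A$ be a regular weak multiplier bialgebra
with right full comultiplication, and let $R$ be its base algebra. The
idempotent non-degenerate $A$-modules form a monoidal category $\Mod$
\cite{BGL}, and the full $A$-comodules form a monoidal category $\Com$
\cite{Bcom}. In both, the product is $\ox_R$.

In this setting B\"ohm \cite{BYD} constructed a map
$c_{V,M}:V\ox_R M\to M\ox_R V$ for each module $V$ and comodule $M$. Her main
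theorem \cite[Theorem 3.2]{BYD} concerns a suitably normalized space $X$
carrying both structures. It says that the Yetter-Drinfeld condition on $X$ is
equivalent to all $c_{V,X}$ being module maps, and also to all $c_{X,M}$ being
comodule maps. She went on to prove that Yetter-Drinfeld modules form a
monoidal category, whose finite dimensional objects have duals if $A$ is a
regular weak multiplier Hopf algebra \cite[Theorems 4.3 and 4.4]{BYD}. We know
of no other proof of these three results. Here we prove all of them, under the
same hypotheses, replacing the two long calculations of \cite{BYD} by formal
arguments.

The first calculation relates the Yetter-Drinfeld condition to colinearity of
$c_{X,M}$. We use instead that a bimodule map is a module map precisely when it
commutes with every $c_{-,M}$, and a comodule map precisely when it commutes
with every $c_{V,-}$. Applying the first test to $c_{V,X}$ and the second to
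$c_{X,M}$ gives {\em the same equation}, namely the Yang-Baxter equation on
$V\ox_R X\ox_R M$.

The second calculation verifies the Yetter-Drinfeld conditions on the dual. We
observe that a dual of $X$ in $\Mod$ and a dual of $X$ in $\Com$ are duals of
the same bimodule, so they can be identified with a single object $Y$. Then
$c_{V,Y}$ is a module map because its inverse is built from module maps. It
remains to dualize a finite dimensional module, and this takes one antipode
identity for the evaluation and one for the coevaluation. Neither the Nakayama
automorphism of $R$ nor a formula for the dual coaction is needed.

The formal arguments have well-known ancestors. The description of modules and
comodules as each other's commutants is Majid's \cite{Majid}. Obtaining the
Yang-Baxter equation from naturality, and inverting a braiding by means of a
duality, are standard in braided categories \cite{JS}. For a finite dimensional
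bialgebra $H$, Lebed \cite{Lebed} encoded the axioms of a Yetter-Drinfeld module
$X$ as mixed Yang-Baxter equations on $(H,X,H^*)$.

No result of \cite{BYD} is assumed. Section \ref{sec:prelim} lists what we take
from \cite{BGL,Bcom,VDW}. These facts concern $A$, its modules and its comodules
separately, and they are prerequisites of \cite{BYD} too. This applies in
particular to the existence of duals of finite dimensional comodules. Lemma
\ref{lem:E}, Section \ref{sec:c} and Lemma \ref{lem:actions} reprove, in
condensed form, those preparatory results of \cite{BYD} that we need. The
Yang-Baxter argument is in Section \ref{sec:YD}, and the monoidal structure and
the duals are in Section \ref{sec:cat}.

\section{Preliminaries}\label{sec:prelim}

This section fixes the notation and states the quoted results. Their numbers
are the ones under which they are cited in the arXiv version of \cite{BYD}.

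\subsection{Notation}
We work over a field $k$. The name of an object also stands for its identity
map. The flip of tensor factors is $\tw$. Superscripts as in $f^{13}$ or
$E^{21}$ indicate on which factors, and in which order, a map or a multiplier
acts. The multiplier algebra of a non-degenerate algebra $A$ is $\M(A)$.

\subsection{Weak multiplier bialgebra}
Throughout, $A$ is a regular weak multiplier bialgebra \cite[Definitions 2.1
and 2.3]{BGL}. So $A$ is an idempotent non-degenerate algebra with a
multiplicative comultiplication $\Delta:A\to\M(A\ox A)$, a counit $\epsilon$,
and an idempotent $E\in\M(A\ox A)$ with $E\Delta(a)=\Delta(a)=\Delta(a)E$. The
elements
\begin{align*}
T_1(a\ox b)&=\Delta(a)(1\ox b),& T_2(a\ox b)&=(a\ox 1)\Delta(b),\\
T_3(a\ox b)&=(1\ox b)\Delta(a),& T_4(a\ox b)&=\Delta(b)(a\ox 1)
\end{align*}
lie in $A\ox A$, and
\begin{equation}\label{eq:counit}
(\epsilon\ox A)T_1(a\ox b)=ab=(\epsilon\ox A)T_3(b\ox a).
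\end{equation}
We always assume $\Delta$ to be {\em right full}: the elements
$(A\ox\omega)T_1(a\ox b)$, for $a,b\in A$ and linear functionals $\omega$, span
$A$. Four maps $A\to\M(A)$ are determined by
\begin{align*}
b\,\pR(a)&=(A\ox\epsilon)((b\ox a)E),& b\,\bR(a)&=(A\ox\epsilon)T_1(b\ox a),\\
\pL(a)b&=(\epsilon\ox A)(E(a\ox b)),& b\,\bL(a)&=(\epsilon\ox A)((a\ox b)E).
\end{align*}

The following is proved in \cite[Sections 3 and 4]{BGL}. The maps $\pR$ and
$\bR$ have the same range $R$, which is a subalgebra of $\M(A)$ with local
units. It is a coalgebra via
$$
\delta(\pR(ab))=(\pR\ox\pR)T_2(a\ox b),\qquad \varepsilon(\pR(a))=\epsilon(a).
$$
The map $\delta$, written $\delta(r)=r_1\ox r_2$ with implicit summation, is an
$R$-bimodule map and $r_1r_2=r$. There is an anti-multiplicative map
$\tau:R\to\M(A)$ with $\tau(\pR(a))=\bL(a)$. For $a,b\in A$ and $r\in R$,
\begin{gather}
\pR(\pR(a)b)=\pR(ab),\qquad \pR(ar)=\pR(a)r,\qquad
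\Delta(ar)=\Delta(a)(1\ox r),\label{eq:Pi}\\
(1\ox a)E\in R\ox A,\qquad E(\bR(a)\ox 1)=E(1\ox\pL(a)).\label{eq:E}
\end{gather}
Moreover, $(A\ox\bL)T_2(a\ox b)=(ab\ox 1)E$ by \cite[Proposition 2.5]{BGL}, and
$(\pR\ox A)((a\ox b)E)=(\pR(a)\ox b)E$ by \cite[Lemma 1.3]{Bcom}. Applying
$\pR$ to the first leg of the former identity, we get
\begin{equation}\label{eq:delta}
r_1\ox\tau(r_2)=(r\ox 1)E.
\end{equation}

Since $R$ has local units, an $R$-module is {\em firm} if and only if each of
its elements is fixed by some element of $R$. Firm bimodules form a monoidal
category $(\Bim,\ox_R,R)$, whose coherence isomorphisms we suppress. For a firm
right module $P$ and a firm left module $Q$, the projection
$\pi:P\ox Q\to P\ox_R Q$ has the natural section
$$
\iota=P\ox_R\delta\ox_R Q:\quad pr\ox_R q\mapsto pr_1\ox r_2q.
$$
For $Q=R$, the composite $(P\ox\varepsilon)\iota$ is the unit constraint
$P\ox_R R\cong P$.

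\subsection{Antipode}\label{sec:antipode}
If $A$ is a regular weak multiplier Hopf algebra, then it has local units, its
antipode is an anti-multiplicative bijection $S:A\to A$, and $S^{-1}$ is the
antipode of $A^\op$ \cite[Propositions 4.3 and 4.9, Theorem 4.10]{VDW}. Write
$\mu^\op(a\ox b)=ba$. The antipode identities \cite[(6.14)]{BGL} for $A^\op$
read
\begin{equation}\label{eq:S}
\begin{aligned}
\mu^\op(S^{-1}\ox A)T_3(a\ox b)&=b\,\bR(a),\\
\mu^\op(A\ox S^{-1})T_4(b\ox a)&=\bL(a)b.
\end{aligned}
\end{equation}
An antipode is assumed only in Lemma \ref{lem:moddual} and Theorem
\ref{thm:dual}.

\subsection{Modules}
By a {\em module} we mean a right $A$-module $V$ which is spanned by the
elements $v\cdot a$, and in which $v\cdot A=0$ implies $v=0$. Multipliers act on
it by $(v\cdot a)\cdot w=v\cdot(aw)$. In the same way, $\M(A\ox A)$ acts on the
tensor product $V\ox W$ of two modules. The {\em diagonal action} of $a\in A$ on
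$V\ox W$ is $z\mapsto z\Delta(a)$. For $v\in V$, we denote by $\ell_v$ the module
map $A\to V$, $a\mapsto v\cdot a$.

By \cite[Section 5]{BGL}, a module is a firm $R$-bimodule via
$$
r\wl v=v\cdot\tau(r),\qquad v\wr r=v\cdot r,
$$
and modules form a monoidal category $\Mod$ with a strict monoidal forgetful
functor to $\Bim$. The action on $V\ox_R W$ is induced by the diagonal action.
The action on $R$ is $r\cdot a=\pR(ra)$, so $\pR:A\to R$ is a module map.

\begin{lemma}\label{lem:E}
Let $P$ be a firm right $R$-module and $V$ a module. If
$(1\ox a)E=\sum_j r^j\ox a^j\in R\ox A$, then on $P\ox V$
$$
\iota\pi(p\ox v\cdot a)=\sum\nolimits_j pr^j\ox v\cdot a^j.
$$
\end{lemma}

\begin{proof}
Choose $r\in R$ with $p=pr$. The left hand side is $pr_1\ox v\cdot a\tau(r_2)$,
and $r_1\ox a\tau(r_2)=\sum_j rr^j\ox a^j$ by \eqref{eq:delta}.
\end{proof}

If $P$ is itself a module, then the lemma says that $\iota\pi(z)=zE$. Since $E$
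commutes with $\Delta(a)$, it follows that in this case both $\pi$ and $\iota$
are $A$-linear for the diagonal action.

\subsection{Comodules}\label{sec:comod}
By a {\em comodule} we mean a full right $A$-comodule in the sense of
\cite{Bcom}. This is a vector space $M$ with linear maps
$\lambda,\varrho:M\ox A\to M\ox A$ that satisfy
\begin{equation}\label{eq:lr}
(1\ox a)\lambda(m\ox b)=\varrho(m\ox a)(1\ox b)
\end{equation}
and coassociativity and normalization axioms. Fullness means that the elements
$(M\ox\omega)\varrho(m\ox a)$, with $\omega$ a linear functional on $A$, span
$M$. A comodule map is a linear map $f$ with
$(f\ox A)\varrho=\varrho'(f\ox A)$. By \cite[Proposition 2.1]{Bcom}, $\varrho$
commutes with left multiplication by $A$, and
\begin{equation}\label{eq:coass}
(M\ox T_3)(\varrho\ox A)=(\varrho\ox A)\varrho^{13}(M\ox T_3).
\end{equation}
An example is the {\em regular comodule} $(A,T_1,T_3)$.

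By \cite[Theorem 4.5]{Bcom}, a comodule is a firm $R$-bimodule via
$$
\pR(a)\bl m=(M\ox\epsilon)\varrho(m\ox a),\qquad
m\br\bR(a)=(M\ox\epsilon)\lambda(m\ox a).
$$
By \cite[Lemma 4.9]{Bcom}, these actions obey
\begin{equation}\label{eq:rules}
\begin{aligned}
\varrho(r\bl m\ox a)&=\varrho(m\ox ar),\\
\varrho(m\ox a\tau(r))&=(r\bl(-)\ox A)\varrho(m\ox a),\\
\varrho(m\br r\ox a)&=\varrho(m\ox a)(1\ox r).
\end{aligned}
\end{equation}
By \cite[Lemma 4.10~(3)]{Bcom}, the range of $\varrho$ is fixed by the map
$m\ox a\mapsto\sum_j m\br r^j\ox a^j$, in the notation of Lemma \ref{lem:E}.
That is,
\begin{equation}\label{eq:range}
\iota\pi\varrho=\varrho .
\end{equation}

Comodules form a monoidal category $\Com$ with a strict monoidal forgetful
functor to $\Bim$ \cite[Section 5]{Bcom}. Its unit and product are determined by
\begin{equation}\label{eq:comodprod}
\begin{aligned}
\varrho_R(r\ox a)&=(1\ox ar)E,\\
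\varrho_{M\ox_R N}(\pi\ox A)&=(\pi\ox A)(M\ox\varrho_N)\varrho_M^{13}.
\end{aligned}
\end{equation}

\subsection{Weak centers and duals}
In formulas inside $\Bim$, $\Mod$ or $\Com$, we often write $\ox_R$ as
juxtaposition. Composition is then written as $\circ$.

An object of the {\em right weak center} of such a category is an object $X$
with a natural transformation $\sigma_V:VX\to XV$ such that $\sigma_R$ is the
identity and $\sigma_{VW}=(\sigma_VW)\circ(V\sigma_W)$. The {\em left weak
center} is defined by the mirror conditions on a natural transformation
$XV\to VX$.

A {\em dual} of $X$ is an object $Y$ with morphisms $\ev:YX\to R$ and
$\coev:R\to XY$ such that
$$
(X\,\ev)\circ(\coev\,X)=X,\qquad(\ev\,Y)\circ(Y\,\coev)=Y.
$$
Any two duals of $X$ are related by an isomorphism that respects $\ev$ and
$\coev$. Over a regular weak multiplier Hopf algebra, every finite dimensional
comodule has a dual in $\Com$ \cite[Theorem 6.7]{Bcom}.

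\section{The exchange of modules and comodules}\label{sec:c}

In this section we construct the maps $c_{V,M}$, denoted by
$\widehat\varphi_{V,M}$ in \cite{BYD}. We show that they respect the monoidal
structures and that they detect the morphisms of both categories.

\begin{lemma}\label{lem:c}
For a module $V$ and a comodule $M$, there is a linear map
$$
\varphi_{V,M}:V\ox M\to M\ox V,\qquad
v\cdot a\ox m\mapsto(M\ox\ell_v)\varrho(m\ox a).
$$
It equals $\iota\, c_{V,M}\,\pi$ for a unique $R$-bimodule map
$c_{V,M}:V\ox_R M\to M\ox_R V$. Both maps are natural in $V$ and $M$, and
$\varphi_{A,M}=\varrho\,\tw$.
\end{lemma}

\begin{proof}
By \eqref{eq:lr},
$$
((M\ox\ell_v)\varrho(m\ox a))(1\ox b)=(M\ox\ell_{v\cdot a})\lambda(m\ox b).
$$
The right hand side is a linear function of $v\cdot a\ox m$, so $\varphi_{V,M}$
is well defined by the non-degeneracy of $V$. The three identities
\eqref{eq:rules} make it $R$-balanced, left $R$-linear and right $R$-linear,
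respectively. So $\pi\varphi_{V,M}=c_{V,M}\pi$ for a unique bimodule map
$c_{V,M}$. By \eqref{eq:range} and the naturality of $\iota\pi$, we have
$\varphi_{V,M}=\iota\pi\varphi_{V,M}=\iota\,c_{V,M}\,\pi$. Naturality is read off
from the defining formula. The last claim is the left $A$-linearity of
$\varrho$.
\end{proof}

\begin{proposition}\label{prop:mult}
For modules $V,W$ and comodules $M,N$,
$$
c_{VW,M}=(c_{V,M}W)\circ(Vc_{W,M}),\qquad
c_{V,MN}=(Mc_{V,N})\circ(c_{V,M}N),
$$
and $c_{R,M}$ and $c_{V,R}$ are identity maps.
\end{proposition}

\begin{proof}
The module $V\ox_R W$ is spanned by the elements
$$
z=(v\ox_R w\cdot b)\cdot a=\pi(\ell_v\ox\ell_w)T_3(a\ox b).
$$
Evaluate \eqref{eq:coass} on $m\ox a\ox b$, apply $M\ox\ell_v\ox\ell_w$ and
project to $M\ox_R V\ox_R W$. The result is the first identity evaluated on
$z\ox_R m$. Likewise, evaluate the second line of \eqref{eq:comodprod} on
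$m\ox n\ox a$, apply $\ell_v$ to the last leg and project. The result is the
second identity evaluated on $v\cdot a\ox_R m\ox_R n$.

Naturality with respect to $\pR:A\to R$ gives
$$
(M\ox\varepsilon)\varphi_{R,M}(\pR(a)\ox m)=(M\ox\epsilon)\varrho(m\ox a)
=\pR(a)\bl m.
$$
Since $(M\ox\varepsilon)\iota$ is the unit constraint, $c_{R,M}$ is the identity.
Finally, for all $r,s\in R$, Lemma \ref{lem:E} and \eqref{eq:comodprod} give
$$
s\,c_{V,R}(v\ox_R r)=\pi\iota\pi(s\ox v\wr r)=s\ox_R v\wr r.
$$
After identifying $R\ox_R V$ with $V$, we can cancel the action of $s$ by
firmness.
\end{proof}

\begin{proposition}\label{prop:detect}
Let $g:V\to V'$ be an $R$-bimodule map between modules, and let $f:M\to M'$ be
an $R$-bimodule map between comodules.
\begin{itemize}
\item[(1)] $g$ is a module map if and only if
$(Ng)\circ c_{V,N}=c_{V',N}\circ(gN)$ for all comodules $N$.
\item[(2)] $f$ is a comodule map if and only if
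$(fW)\circ c_{W,M}=c_{W,M'}\circ(Wf)$ for all modules $W$.
\end{itemize}
\end{proposition}

\begin{proof}
The conditions are necessary by naturality. Conversely, since $\iota$ and $\pi$
are natural for bimodule maps, each condition implies its analogue with
$\varphi$ and $\ox$ in place of $c$ and $\ox_R$. In (1), take the regular
comodule $N=A$ and apply $\epsilon$ to the first leg. This proves the claim,
because $(\epsilon\ox V)\varphi_{V,A}(v\ox a)=v\cdot a$ by \eqref{eq:counit}. In
(2), take $W=A$ and use $\varphi_{A,M}=\varrho\,\tw$.
\end{proof}

\section{Yetter-Drinfeld modules}\label{sec:YD}

In this section $X$ is both a module and a comodule. Multipliers of $A\ox A$ act
on $X\ox A$ through the module structure. We first determine when $X$ has a
single underlying $R$-bimodule, and then prove the main theorem.

\begin{lemma}\label{lem:actions}
The bimodules $(X,\wl,\wr)$ and $(X,\bl,\br)$ coincide if and only if
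\begin{equation}\label{eq:norm}
\varrho(x\ox a)E=\varrho(x\ox a)=\varrho((x\ox a)E^{21})
\qquad\text{for all }x\in X,\ a\in A.
\end{equation}
\end{lemma}

\begin{proof}
Each of the two right actions gives an idempotent $\iota\pi$ on $X\ox A$. The
one given by $\br$ fixes the range of $\varrho$, by \eqref{eq:range}. The first
equality in \eqref{eq:norm} says the same of the one given by $\wr$. So it holds
if the right actions agree. Conversely, suppose that $z=\varrho(x\ox a)$ is
fixed by both idempotents. By Lemma \ref{lem:E} and \eqref{eq:E}, letting
$\bR(b)$ act on the first leg of $z$ by either action gives $z(1\ox\pL(b))$. By
fullness, the right actions agree.

The second equality in \eqref{eq:norm} says that
$\varphi_{A,X}\iota\pi=\varphi_{A,X}$, where $\iota$ and $\pi$ are formed using
$\wl$. This means that $\varphi_{A,X}$ vanishes on the kernel of $\pi$, that is,
$\varrho(r\wl x\ox a)=\varrho(x\ox ar)$. By \eqref{eq:rules}, this is the same as
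$$
\varrho((r\wl x-r\bl x)\ox a)=0\qquad\text{for all }r,x,a.
$$
It holds if the left actions agree. Conversely, applying $X\ox\epsilon$ to it
gives $R\bl(r\wl x-r\bl x)=0$, so the left actions agree by firmness.
\end{proof}

\begin{theorem}\label{thm:main}
Let $A$ be a regular weak multiplier bialgebra with right full comultiplication.
Let $X$ be a module and a comodule satisfying \eqref{eq:norm}. The following are
equivalent.
\begin{itemize}
\item[(a)] $c_{X,M}$ is a comodule map for every comodule $M$.
\item[(b)] $(X,c_{X,-})$ belongs to the left weak center of $\Com$.
\item[(c)] $c_{V,X}$ is a module map for every module $V$.
\item[(d)] $(X,c_{-,X})$ belongs to the right weak center of $\Mod$.
\item[(e)] $\varrho((x\ox a)\Delta(b)^{21})=\varrho(x\ox a)\Delta(b)$ for all
$x\in X$ and $a,b\in A$.
\end{itemize}
\end{theorem}

\begin{proof}
By Lemma \ref{lem:actions}, $X$ has a single underlying bimodule. Hence
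(a)$\Leftrightarrow$(b) and (c)$\Leftrightarrow$(d) follow from Proposition
\ref{prop:mult} and the naturality of $c$.

(a)$\Leftrightarrow$(c) For a module $V$ and a comodule $M$, consider the
Yang-Baxter equation
\begin{equation}\label{eq:YB}
(c_{X,M}V)\circ(Xc_{V,M})\circ(c_{V,X}M)
=(Mc_{V,X})\circ(c_{V,M}X)\circ(Vc_{X,M})
\end{equation}
between bimodule maps $VXM\to MXV$. On each side, use Proposition
\ref{prop:mult} to merge the two factors that move $V$. The equation becomes
$$
(c_{X,M}V)\circ c_{V,XM}=c_{V,MX}\circ(Vc_{X,M}).
$$
By Proposition \ref{prop:detect}~(2), this holds for all $V$ and $M$ if and only
if (a) holds. Merging instead the two factors that move $M$, we turn
\eqref{eq:YB} into
$$
c_{XV,M}\circ(c_{V,X}M)=(Mc_{V,X})\circ c_{VX,M}.
$$
By Proposition \ref{prop:detect}~(1), this holds for all $V$ and $M$ if and only
if (c) holds.

(c)$\Leftrightarrow$(e) In $\varphi_{V,X}=\iota\,c_{V,X}\,\pi$, the injection
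$\iota$ and the surjection $\pi$ are $A$-linear. So (c) says that every
$\varphi_{V,X}$ is $A$-linear for the diagonal actions, while (e) says this of
$\varphi_{A,X}=\varrho\,\tw$. The case $V=A$ implies the general one by
naturality, since the ranges of the module maps $\ell_v:A\to V$ span $V$.
\end{proof}

\begin{definition}[{\cite[Definition 3.3]{BYD}}]
A (right-right) {\em Yetter-Drinfeld module} is a module and comodule that
satisfies \eqref{eq:norm} and condition (e). With the maps that are both module
and comodule maps, these form the category $\YD$.
\end{definition}

Equivalently, by Lemma \ref{lem:actions} and Theorem \ref{thm:main}, it is a
module and comodule $X$ with a single underlying bimodule, such that all
$c_{V,X}$ are module maps. This is the description used below. By Proposition
\ref{prop:detect}, the functors from $\YD$ to the weak centers in (b) and (d)
are fully faithful.

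\section{The monoidal category of Yetter-Drinfeld modules}\label{sec:cat}

In this section we lift the monoidal structure, and then the duals, from $\Mod$
and $\Com$ to $\YD$. The first step goes as in \cite{BYD}.

\begin{theorem}\label{thm:monoidal}
Let $A$ be a regular weak multiplier bialgebra with right full comultiplication.
Then $\YD$ is a monoidal category. Its forgetful functors to $\Mod$ and $\Com$
are strict monoidal, and they induce the same functor to $\Bim$.
\end{theorem}

\begin{proof}
Let $X$ and $Y$ be Yetter-Drinfeld modules. Each of $R$ and $X\ox_R Y$ is a
module and a comodule with a single underlying bimodule. By Proposition
\ref{prop:mult}, $c_{V,R}$ and $c_{V,XY}=(Xc_{V,Y})\circ(c_{V,X}Y)$ are module
maps. So $R$ and $X\ox_R Y$ are Yetter-Drinfeld modules. Products of morphisms,
and the coherence isomorphisms of $\Bim$, are both module and comodule maps,
because $\Mod\to\Bim$ and $\Com\to\Bim$ are strict monoidal.
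\end{proof}

\begin{proposition}\label{prop:lift}
If a Yetter-Drinfeld module $X$ has a dual in $\Mod$ and a dual in $\Com$, then
it has a dual in $\YD$.
\end{proposition}

\begin{proof}
Both given duals are duals of $X$ in $\Bim$. Identify them along the canonical
bimodule isomorphism. We obtain a module and comodule $Y$ with a single
underlying bimodule, such that $\ev:YX\to R$ and $\coev:R\to XY$ are both module
and comodule maps. It remains to show that each $c_{V,Y}$ is a module map. We do
so by checking that it is inverse to the module map
$$
d=(\ev\,VY)\circ(Yc_{V,X}Y)\circ(YV\,\coev):YV\to VY.
$$
By Proposition \ref{prop:mult}, and by the naturality of $c_{V,-}$ with respect
to $\coev$ and $\ev$,
\begin{align*}
c_{V,Y}\circ d&=(\ev\,YV)\circ(Yc_{V,XY})\circ(YV\,\coev)
=(\ev\,YV)\circ(Y\,\coev\,V),\\
d\circ c_{V,Y}&=(\ev\,VY)\circ(c_{V,YX}Y)\circ(VY\,\coev)
=(V\,\ev\,Y)\circ(VY\,\coev).
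\end{align*}
Both are identity maps, since $(\ev\,Y)\circ(Y\,\coev)=Y$.
\end{proof}

The next lemma involves no coaction. The action on the dual space and the two
duality maps are those of \cite{Bcom,BYD}.

\begin{lemma}\label{lem:moddual}
Over a regular weak multiplier Hopf algebra $A$, every finite dimensional module
$X$ has a dual in $\Mod$.
\end{lemma}

\begin{proof}
Let $A$ act on the linear dual $Y$ of $X$ by
$(\xi\cdot a)(x)=\xi(x\cdot S^{-1}(a))$. As $A$ has local units, some $e\in A$
acts on $X$ as the identity. Then $S(e)$ acts on $Y$ as the identity, so $Y$ is
idempotent and non-degenerate. Let $t:Y\ox X\to k$ be the pairing, and let
$u=\sum_i x_i\ox\xi^i\in X\ox Y$ be given by dual bases. For $p,q\in A$ and
$z\in Y\ox X$, the definition of the action gives
$$
t(z(p\ox q))=t(z(1\ox qS^{-1}(p))),\qquad u(p\ox q)=u(S^{-1}(q)p\ox 1).
$$
We have $(\xi\ox x\cdot b)\Delta(a)=(\xi\ox x)T_3(a\ox b)$ and
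$u\Delta(a)=uT_4(e\ox a)$. So \eqref{eq:S} yields
\begin{equation}\label{eq:inv}
t(z\Delta(a))=t(z(1\ox\bR(a))),\qquad u\Delta(a)=u(\bL(a)\ox 1).
\end{equation}

{\em Coevaluation.} Put $\coev(r)=\sum_i r\wl x_i\ox_R\xi^i$. The second identity
in \eqref{eq:inv} says that $\coev(\pR(a))=\pi(u)\cdot a$. Since $\pR$ is a
surjective module map, $\coev$ is a module map.

{\em Evaluation.} Using $\iota:X\cong X\ox_R R\to X\ox R$, define
$$
f:Y\ox X\to R,\qquad \xi\ox x\wr r\mapsto\xi(x\wr r_1)r_2.
$$
Then $\varepsilon f=t$, and $\varepsilon(f(z)s)=t(z(1\ox s))$ for $s\in R$. Note
also that $\varepsilon(r\,\bR(a))=\varepsilon(r\cdot a)$. Indeed, for $r=\pR(b)$
both sides equal $\epsilon(ba)$, by \eqref{eq:Pi}, the definition of $\bR$ and
\eqref{eq:counit}. Hence, by \eqref{eq:Pi} and \eqref{eq:inv},
$$
\varepsilon(f(z\Delta(a))s)=t(z\Delta(as))=\varepsilon(f(z)\,\bR(as))
=\varepsilon((f(z)\cdot a)s).
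$$
An element $r\in R$ is determined by the functional $\varepsilon(r\,-)$, since
$rs=\varepsilon(rs_1)s_2$. Therefore $f(z\Delta(a))=f(z)\cdot a$. If $\pi(z)=0$,
then $z\Delta(a)=zE\Delta(a)=0$ for all $a$, so $f(z)=0$ by the non-degeneracy of
the module $R$. Thus $f$ induces a module map $\ev:Y\ox_R X\to R$.

{\em Triangle identities.} The map $(X\,\ev)\circ(\coev\,X)$ sends
$s\wl x\wr r$ to
$$
\sum\nolimits_i\xi^i(x\wr r_1)\,s\wl x_i\wr r_2=s\wl x\wr r_1r_2=s\wl x\wr r,
$$
so it is the identity. For $h=(\ev\,Y)\circ(Y\,\coev)$, it follows that
$$
\ev\circ(hX)=\ev\circ(YX\,\ev)\circ(Y\,\coev\,X)=\ev.
$$
Applying $\varepsilon$ gives $h(\xi)(x)=\xi(x)$ for all $\xi$ and $x$. So $h$ is
the identity too.
\end{proof}

\begin{theorem}\label{thm:dual}
Over a regular weak multiplier Hopf algebra $A$, every finite dimensional
Yetter-Drinfeld module has a dual in $\YD$.
\end{theorem}

\begin{proof}
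It has a dual in $\Mod$ by Lemma \ref{lem:moddual}, and a dual in $\Com$ by
\cite[Theorem 6.7]{Bcom}. So Proposition \ref{prop:lift} applies.
\end{proof}

\end{document}
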